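\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\bi}{\boldsymbol{\imath}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Rin}{\mathcal{R}_{\mathrm{in}}}
\newcommand{\Rout}{\mathcal{R}_{\mathrm{out}}}
\newcommand{\intT}{\operatorname{int}\mathcal{T}}
\newcommand{\ena}{\epsilon^*_{\mathrm{na}}}
\allowdisplaybreaks

\begin{document}
\title{Two-Way Channels With and Without Adaptation: Finite-Blocklength Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

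\begin{abstract}
This paper determines the second-order coding rates of the discrete memoryless two-way channel at points where Shannon's inner and outer bounds agree and the optimal inputs share one dispersion matrix $\ms V$. For log message sizes $n\mb R+\sqrt n\,\mb L$ and nonsingular $\ms V$, the smallest error probability converges to the probability that $\mb L-\mb G$ lies outside the tangent cone of the capacity region at $\mb R$, where $\mb G\sim\mc N(\mb 0,\ms V)$. The converse applies to all adaptive codes. The matching code uses a bounded number of acknowledgments to measure the information delivered in each direction, and it then trades a surplus in one direction for a deficit in the other. Adaptation does not increase capacity at these points, yet it strictly lowers the limiting error probability unless the edges of the tangent cone are parallel to the axes. For the Gaussian two-way channel with correlated noises, we find the second-order region and show that adaptation does not enlarge it. With independent noises, the characterization is accurate to $O(1)$ nats.
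\end{abstract}

\section{Introduction}
Full-duplex radios, wireline modems, and networked control loops carry short packets in both directions over one medium. Each device in such a system both transmits and listens, so its next input can depend on what it has received. This capability is called \emph{adaptation}. A common design leaves it unused and runs two one-way codes, often in separate time slots or frequency bands. When delay is limited, the cost of that design must be measured at finite blocklength.

We study Shannon's two-way channel (TWC) \cite{shannon}, in which two terminals exchange independent messages over $n$ channel uses. We compare two classes of codes. In a nonadaptive code, the inputs of a terminal depend only on its message. In an adaptive code, they may also depend on its past observations. There is no separate feedback link, and the blocklength is fixed.

Shannon \cite{shannon} gives an inner bound on the capacity region, achieved by nonadaptive codes, and an outer bound that holds for all codes. Dueck \cite{dueck} and Schalkwijk \cite{schalkwijk} show that adaptation can exceed the inner bound, and no single-letter formula is known in general. The two bounds coincide for the push-to-talk and symmetric channels of \cite{shannon}, the Gaussian channel \cite{han}, modulo-additive channels \cite{cheng,song}, injective semi-deterministic channels \cite{chaaban}, and the broader symmetric classes of Weng \emph{et al.} \cite{weng}. On these channels, adaptation is useless as far as capacity is concerned.

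For a one-way channel with capacity $C$ and dispersion $V$, the largest log message size at error probability $\epsilon$ is \cite{strassen,hayashi,ppv}
\begin{equation}
nC-\sqrt{nV}\,Q^{-1}(\epsilon)+o(\sqrt n). \label{eq:oneway}
\end{equation}
Wagner \emph{et al.} \cite{wagner} show that, for discrete channels with positive dispersion, feedback improves \eqref{eq:oneway} exactly when the capacity-achieving inputs have different information variances. For the Gaussian channel under a maximal-power constraint, the remainder in \eqref{eq:oneway} is $\frac12\log n+O(1)$, with or without feedback \cite{ppv,tantom,fongtanfb}. Second-order results for networks without interaction include \cite{tankosut,scarletttan,mol,yavas} and Tan's recent work on the Gaussian multiple access and broadcast channels \cite{tanmac,tanbc}.

Less is known about the TWC. The strong converse of Fong and Tan \cite{fongtancut} for networks with a tight cut-set bound applies when Shannon's bounds coincide. Song \emph{et al.} \cite{song} point out that adaptation can benefit reliability even when it does not benefit capacity. For the Gaussian TWC, Palacio-Baus and Devroye \cite{palacio} obtain improved error exponents for a fixed number of messages, and Kim \emph{et al.} \cite{kim} design linear and learned adaptive codes. To our knowledge, the analogue of \eqref{eq:oneway} for the TWC has not been determined, and it has been open whether adaptation changes it.

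This paper answers both questions where Shannon's bounds agree, under the two-way version of the equal-variance condition in \cite{wagner}. Informally, the optimal error probability at a rate pair $\mb r$ near a boundary point $\mb R$ is
\begin{equation}
\Prob{\mb r-\mb G/\sqrt n\ \text{ lies outside the capacity region}}+o(1), \label{eq:informal}
\end{equation}
where the Gaussian vector $\mb G$ describes the fluctuations of the information delivered in the two directions. A nonadaptive code must pick its operating point before $\mb G$ is realized. An adaptive code performs as if it could pick that point afterward. The resulting gain is strict unless the capacity region looks, to first order near $\mb R$, like a rectangle. The Gaussian TWC has a rectangular region. Our converse for that channel shows that the terminals also cannot gain by correlating their inputs.

Our code is related to variable-length codes with stop feedback \cite{ppvfb} and, more closely, to the interactive source coding protocols of Hayashi \emph{et al.} \cite{htw} and Tyagi \emph{et al.} \cite{tvw}. Those protocols send hash bits in small increments until the receiver acknowledges, and \cite{tvw} shows that this lowers the second-order cost of exchanging two sources over a noiseless link. We use the same incremental step. On a TWC, the increments and acknowledgments must share the noisy channel with the data, and the exchange must end at time $n$.

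Section~\ref{sec:notation} sets up notation. Sections~\ref{sec:dm} and \ref{sec:gauss} give the models, results, and discussion for the discrete and Gaussian channels. Sections~\ref{sec:conv} and \ref{sec:ach} prove the converse and achievability bounds for the discrete channel, and Section~\ref{sec:gproof} proves the Gaussian result. Section~\ref{sec:concl} describes what remains open.

\section{Notation}\label{sec:notation}
We write $[M]\triangleq\{1,\dots,M\}$ and $\bar k\triangleq 3-k$ for $k\in\{1,2\}$. Rate pairs and length-$n$ sequences are set in bold, and matrices are set in sans serif. The value of a sequence $\mb X_k$ at time $i$ is $X_k(i)$, and $X(i)\triangleq(X_1(i),X_2(i))$. Inequalities and logarithms act on vectors coordinate by coordinate, $\mb 1\triangleq(1,1)$, and $\ms A\preceq\ms B$ means that $\ms B-\ms A$ is positive semidefinite. The identity matrix is $\ms I$. The norm $\norm{\cdot}$ is the Euclidean norm for vectors and the operator norm for matrices.

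Logarithms are natural. The standard Gaussian tail function is $Q(\cdot)$, the indicator function is $1\{\cdot\}$, and $\Rightarrow$ denotes convergence in distribution. The symbol $c$ denotes a positive constant that does not depend on $n$ or on the code and that may change from line to line.

\section{A Nonasymptotic Converse and the Second-Order Rates of the Discrete TWC}\label{sec:dm}
\subsection{System Model}
\emph{Channel model}: Terminal $k$ has input $X_k\in\mc X_k$. We index the outputs by direction, so $Y_k\in\mc Y_k$ is the output \emph{observed by terminal $\bar k$}. The channel is memoryless with transition law $W(y|x)$, where $x\in\mc X\triangleq\mc X_1\times\mc X_2$ and $y\in\mc Y\triangleq\mc Y_1\times\mc Y_2$. Its marginals are $W_k(y_k|x)$.

\emph{Code definition}: The messages $m_k\in[M_k]$ are independent and uniform, and $\mb M\triangleq(M_1,M_2)$.
\begin{definition}\label{def:code}
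An $(n,\mb M,\epsilon)$-code consists of encoders $X_k(i)=\ms f_{k,i}(m_k,Y_{\bar k}(1),\dots,Y_{\bar k}(i-1))$, $i\in[n]$, and decoders $\ms g_k$, $k\in\{1,2\}$, such that
\begin{equation}
\Prob{\ms g_1(m_2,\mb Y_1)\neq m_1\ \text{ or }\ \ms g_2(m_1,\mb Y_2)\neq m_2}\le\epsilon .
\end{equation}
The code is \emph{nonadaptive} if each $\ms f_{k,i}$ depends only on $m_k$. The infimum of $\epsilon$ is denoted by $\epsilon^*(n,\mb M)$ for all codes and by $\ena(n,\mb M)$ for nonadaptive codes.
\end{definition}

Shared randomness changes neither infimum, since we can fix a good realization. Both are nondecreasing in $\mb M$, since restricting a code to random subsets of the messages preserves its average error probability.

\subsection{A Converse Bound for General TWCs}
Theorem~\ref{thm:meta} adapts the change-of-measure converses of \cite{verduhan,hayashi,ppv} to the TWC. It holds for probability mass functions and for densities.
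\begin{theorem}\label{thm:meta}
Let $\Theta$ be a finite set, and let $\tilde W_k^\theta(y_k|x_{\bar k})$ be a channel for each $\theta\in\Theta$ and $k\in\{1,2\}$. Define
\begin{equation}
\Lambda_k^\theta\triangleq\sum_{i=1}^n\log\frac{W_k(Y_k(i)|X(i))}{\tilde W_k^\theta(Y_k(i)|X_{\bar k}(i))}.
\end{equation}
Every $(n,\mb M,\epsilon)$-code satisfies, for all $\gamma>0$,
\begin{equation}
1-\epsilon\le\Prob{\min_{\theta\in\Theta}\Lambda_k^\theta\ge\log M_k-\gamma\ \text{ for }k=1,2}+2|\Theta|e^{-\gamma}. \label{eq:meta}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Fix $\theta$, and take $k=1$. Write $W(y|x)=W_1(y_1|x)W(y_2|x,y_1)$, and run the same code on the channel in which the first factor is replaced by $\tilde W_1^\theta(y_1|x_2)$. On that channel, the law of $Y_1(i)$ given the messages and the entire past depends only on $X_2(i)$, which is a function of $m_2$ and the past of $\mb Y_1$. Hence $(m_2,\mb Y_1)$ is independent of $m_1$, and $\ms g_1$ is correct with probability $1/M_1$. The log-likelihood ratio of the two systems is $\Lambda_1^\theta$. On the true channel, therefore,
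\begin{equation}
\Prob{\ms g_1(m_2,\mb Y_1)=m_1,\ \Lambda_1^\theta<\log M_1-\gamma}\le e^{-\gamma}.
\end{equation}
The case $k=2$ is symmetric, and the union bound over $(k,\theta)$ gives \eqref{eq:meta}.
\end{IEEEproof}

\subsection{Second-Order Rates With and Without Adaptation}
Let the alphabets be finite. For a distribution $\pi$ on $\mc X$, let $\tilde W_k^\pi(y_k|x_{\bar k})\triangleq\sum_{x_k}\pi(x_k|x_{\bar k})W_k(y_k|x)$, with an arbitrary choice if $\pi(x_{\bar k})=0$. For $x$ in the support of $\pi$, the information density vector $\bi^\pi(x,y)$ has coordinates
\begin{equation}
\imath_k^\pi(x,y)\triangleq\log\frac{W_k(y_k|x)}{\tilde W_k^\pi(y_k|x_{\bar k})},\qquad k\in\{1,2\}.
\end{equation}
Let $\mb d^\pi(x)$ and $\ms V_x^\pi$ be its mean and covariance matrix under $W(\cdot|x)$. The rate vector and the dispersion matrix are
\begin{equation}
\mb I(\pi)\triangleq\sum_x\pi(x)\mb d^\pi(x),\qquad \ms V(\pi)\triangleq\sum_x\pi(x)\ms V^\pi_x .
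\end{equation}
Here $I_k(\pi)=I(X_k;Y_k|X_{\bar k})$ is continuous and concave in $\pi$.

Shannon's outer bound $\Rout$ is the set of $\mb r\in\mathbb R^2$ with $\mb r\le\mb I(\pi)$ for some $\pi$. His inner bound $\Rin$ is the convex hull of the corresponding set for product distributions. Both sets are closed and convex. We use the following form of his coding theorem \cite{shannon}.
\begin{quote}
(S) If $\mb r\in\Rin$ and $\mb r>\mb 0$, then there are nonadaptive $(\ell,\mb M_\ell,\epsilon_\ell)$-codes with $\frac1\ell\log\mb M_\ell\to\mb r$ and $\epsilon_\ell\to0$ as $\ell\to\infty$.
\end{quote}

\begin{definition}\label{def:reg}
A rate pair $\mb R>\mb 0$ is \emph{regular} if
\begin{enumerate}
\item[(a)] $\mb R$ is a Pareto-optimal point of $\Rout$;
\item[(b)] $\Rin$ and $\Rout$ coincide in a neighborhood of $\mb R$; and
\item[(c)] $\ms V(\pi)$ takes one value, denoted by $\ms V$, on $\Pi\triangleq\{\pi\colon\mb I(\pi)\ge\mb R\}$.
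\end{enumerate}
A regular pair is \emph{separable} if it is a convex combination of vectors $\mb I(\pi^u)$, where each $\pi^u$ is a product distribution on whose support $\mb d^{\pi^u}(x_1,x_2)$ is a function of $x_1$ plus a function of $x_2$.
\end{definition}

Condition (c) holds whenever the optimal input is unique. The tangent cone at $\mb R$ is
\begin{equation}
\mc T\triangleq\operatorname{cl}\bigcup_{s>0}s(\Rout-\mb R).
\end{equation}
Call $\bl$ a \emph{normal} if $\mb R$ maximizes $\langle\bl,\cdot\rangle$ over $\Rout$. Then $\mb t\in\mc T$ if and only if $\langle\bl,\mb t\rangle\le0$ for every normal $\bl$. If $\mb t\in\mc T$, then every $\mb t'\le\mb t$ lies in $\mc T$, and every $\mb t'<\mb t$ lies in $\intT$.

In the results below, $\mb L\in\mathbb R^2$ is arbitrary, $\mb G\sim\mc N(\mb 0,\ms V)$, and the message sizes satisfy
\begin{equation}
\log\mb M=n\mb R+\sqrt n\,\mb L+o(\sqrt n). \label{eq:sizes}
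\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
If $\mb R$ is regular, then
\begin{equation}
\Prob{\mb L-\mb G\notin\mc T}\le\liminf_{n\to\infty}\epsilon^*(n,\mb M)\le\limsup_{n\to\infty}\epsilon^*(n,\mb M)\le\Prob{\mb L-\mb G\notin\intT}. \label{eq:main}
\end{equation}
In particular, if $\ms V$ is nonsingular, then $\epsilon^*(n,\mb M)\to\Prob{\mb L-\mb G\notin\mc T}$.
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:conv} and \ref{sec:ach}.
\end{IEEEproof}

\begin{theorem}\label{thm:na}
If $\mb R$ is regular and $\ms V$ is nonsingular, then
\begin{equation}
\liminf_{n\to\infty}\ena(n,\mb M)\ge1-\sup_{\mb t\in\mc T}\Prob{\mb L-\mb G\le\mb t}. \label{eq:na}
\end{equation}
If $\mb R$ is also separable, then $\ena(n,\mb M)$ converges to the right-hand side.
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:conv} and \ref{sec:ach}.
\end{IEEEproof}

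\begin{corollary}\label{cor:gain}
Let $\mb R$ be regular and $\ms V$ be nonsingular. If $\mc T$ is one of $\{\mb t\le\mb 0\}$, $\{t_1\le0\}$, and $\{t_2\le0\}$, then $\ena(n,\mb M)$ and $\epsilon^*(n,\mb M)$ have the same limit. In every other case, and for every $\mb L$,
\begin{equation}
\lim_{n\to\infty}\epsilon^*(n,\mb M)<\liminf_{n\to\infty}\ena(n,\mb M).
\end{equation}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

The following remarks interpret these results. Appendix~\ref{app:ex} verifies the hypotheses for the examples.
\begin{enumerate}
\item Suppose that the normal $\bl$ is unique up to scaling and that $\bl^T\ms V\bl>0$. By Theorem~\ref{thm:main}, the limiting error probability is at most $\epsilon\in(0,1)$ if and only if
\begin{equation}
\langle\bl,\mb L\rangle\le-\sqrt{\bl^T\ms V\bl}\;Q^{-1}(\epsilon).
\end{equation}
The two directions then behave like a single channel with dispersion $\bl^T\ms V\bl$.

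\item The shift $\mb t$ in \eqref{eq:na} is a change of the operating point by $O(1/\sqrt n)$. Such shifts appear in the local dispersion analyses of Haim \emph{et al.} \cite{haim} and Scarlett and Tan \cite{scarletttan}. Adaptation moves the choice of $\mb t$ inside the probability.

\item \emph{Push-to-talk channel.} Each terminal either sends a bit or listens. If terminal $k$ sends and terminal $\bar k$ listens, then $Y_k$ is the output of a binary symmetric channel (BSC) with crossover probability in $(0,\frac12)$, capacity $C$, and dispersion $V$. Otherwise, $Y_k$ is an independent fair bit. At $\mb R=(C/2,C/2)$, the optimal value of $\log M_1M_2$ is
\begin{align}
&nC-\sqrt{nV}\,Q^{-1}(\epsilon)+o(\sqrt n)&&\text{with adaptation,}\label{eq:ptt1}\\
&nC-\sqrt{2nV}\,Q^{-1}\big(1-\sqrt{1-\epsilon}\big)+o(\sqrt n)&&\text{without adaptation.}\label{eq:ptt2}
\end{align}
At $\epsilon=10^{-3}$, a nonadaptive code asymptotically needs about $2.27$ times the blocklength to reach the same gap to capacity.

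\item \emph{Self-interference channel.} The gain is not confined to time division. Let direction 2 be a BSC with crossover probability $p\in(0,\frac12)$. Let direction 1 be a conditionally independent BSC whose crossover probability $p_{x_2}$ depends on the input of the receiving terminal, where $0<p_0<p_1<\frac12$. The Pareto boundary is a strictly concave arc, and adaptation strictly helps at every interior point of that arc.

\item \emph{Modulo-additive channel.} Let $Y_k=X_1+X_2+Z_k$ over a finite abelian group, where the noises are nonuniform and may be dependent. The capacity region is a rectangle whose corner is regular, and $\ms V$ is the covariance matrix of $(\log P_{Z_1}(Z_1),\log P_{Z_2}(Z_2))$. For nonsingular $\ms V$, adaptation gives no second-order gain.
\end{enumerate}

\section{The Second-Order Region of the Gaussian TWC}\label{sec:gauss}
\subsection{System Model}
After each terminal subtracts its own signal and rescales, the Gaussian TWC \cite{han} takes the form
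\begin{equation}
Y_k(i)=X_k(i)+Z_k(i),\qquad k\in\{1,2\}.
\end{equation}
The pairs $Z(i)$ are independent and identically distributed (i.i.d.) Gaussian vectors with zero means, unit variances, and correlation $\rho\in(-1,1)$. We add to Definition~\ref{def:code} the maximal-power constraints $\norm{\mb X_k}^2\le nP_k$, where $P_k>0$. They must hold for every message and every received sequence.

\subsection{Second- and Third-Order Results}
Let $C(P)\triangleq\frac12\log(1+P)$ and $V(P)\triangleq\frac{P(P+2)}{2(1+P)^2}$. The capacity region is the rectangle with corner $\mb R=(C(P_1),C(P_2))$ \cite{han}. In this section, $\mb G\sim\mc N(\mb 0,\ms V)$ with
\begin{equation}
\ms V\triangleq\begin{bmatrix}V(P_1)&V_{12}\\V_{12}&V(P_2)\end{bmatrix},\qquad V_{12}\triangleq\frac{\rho^2P_1P_2}{2(1+P_1)(1+P_2)}. \label{eq:VG}
\end{equation}

\begin{theorem}\label{thm:gauss}
\begin{enumerate}
\item Under \eqref{eq:sizes}, both $\epsilon^*(n,\mb M)$ and $\ena(n,\mb M)$ converge to $1-\Prob{\mb G\ge\mb L}$.
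\item Let $\rho=0$ and $\epsilon_1,\epsilon_2\in(0,1)$. Set $\epsilon=1-(1-\epsilon_1)(1-\epsilon_2)$ and
\begin{equation}
b_k\triangleq nC(P_k)-\sqrt{nV(P_k)}\,Q^{-1}(\epsilon_k)+\tfrac12\log n .
\end{equation}
There is a constant $a$ such that, for all large $n$, $\ena(n,\mb M)\le\epsilon$ if $\log\mb M\le\mb b-a\mb 1$, and $\epsilon^*(n,\mb M)>\epsilon$ if $\log\mb M\ge\mb b+a\mb 1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:gproof}.
\end{IEEEproof}

We make two remarks on Theorem~\ref{thm:gauss}.
\begin{enumerate}
\item The converse does not follow from two one-way converses. For fixed inputs, the covariance of the two information densities contains a term proportional to $\rho\langle\mb X_1,\mb X_2\rangle$. Making that term positive and of order $n$ would align the two error events and lower the probability of their union. We show that successful decoding forces $\langle\mb X_1,\mb X_2\rangle=o(n)$.
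\item For the Gaussian multiple access channel, Yavas \emph{et al.} \cite{yavas} use the fact that the law of the information density vector depends on the codewords only through their inner products. Lemma~\ref{lem:gram} shows that this reduction survives adaptation when the inner products are deterministic. Its proof extends the moment generating function argument of Fong and Tan \cite{fongtanfb}.
\end{enumerate}

\section{Converse Proofs for Theorems~\ref{thm:main} and \ref{thm:na}}\label{sec:conv}
\subsection{Supporting Lemma}
The set $\Pi$ is compact and convex, and $\mb I=\mb R$ on $\Pi$ by Pareto optimality. Fix $\pi^\circ\in\Pi$ whose support $\mc S$ contains the support of every member of $\Pi$. For $x\in\mc S$, write $\bi$, $\mb d$, and $\ms V_x$ for the quantities associated with $\pi^\circ$. For $x\notin\mc S$, set them to zero.

\begin{lemma}\label{lem:kkt}
\begin{enumerate}
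\item Let $\pi=\sum_u\alpha_u\pi^u$ be a finite mixture with positive weights and $\sum_u\alpha_u\mb I(\pi^u)\ge\mb R$. Then $\pi\in\Pi$, and $\tilde W_k^{\pi^u}(\cdot|x_{\bar k})=\tilde W_k^{\pi^\circ}(\cdot|x_{\bar k})$ whenever $\pi^u(x_{\bar k})>0$. In particular, every $\pi\in\Pi$ satisfies $\bi^\pi=\bi$ on its support, $\sum_x\pi(x)\mb d(x)=\mb R$, and $\sum_x\pi(x)\ms V_x=\ms V$.
\item For every normal $\bl$ and every $x\in\mc S$, we have $\langle\bl,\mb d(x)\rangle=\langle\bl,\mb R\rangle$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If the support of $\sigma$ lies in that of $\pi'$, then
\begin{equation}
\sum_x\sigma(x)d_k^{\pi'}(x)=I_k(\sigma)+\sum_{x_{\bar k}}\sigma(x_{\bar k})\,D\big(\tilde W_k^\sigma(\cdot|x_{\bar k})\,\big\|\,\tilde W_k^{\pi'}(\cdot|x_{\bar k})\big), \label{eq:golden}
\end{equation}
where $D$ is relative entropy. In the first claim, concavity gives $\pi\in\Pi$. Take $\pi'=(\pi+\pi^\circ)/2\in\Pi$, and average \eqref{eq:golden} over the components $\sigma=\pi^u$ and $\sigma=\pi^\circ$ of $\pi'$. The left-hand side averages to $R_k$, and $I_k(\sigma)$ averages to at least $R_k$. All the divergences therefore vanish, which proves the first claim.

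For the second claim, take $\pi'=\pi^\circ$. The divergence term in \eqref{eq:golden} is $O(\norm{\sigma-\pi^\circ}^2)$. Since $\pi^\circ$ maximizes $\langle\bl,\mb I(\cdot)\rangle$ and lies in the relative interior of the simplex on $\mc S$, the function $\langle\bl,\mb d(x)\rangle$ is constant on $\mc S$. Its mean under $\pi^\circ$ is $\langle\bl,\mb R\rangle$.
\end{IEEEproof}

\subsection{Evaluating the Converse Bound}
Consider $(n,\mb M,\epsilon_n)$-codes that satisfy \eqref{eq:sizes}. The argument has four steps.

\textbf{Step 1:} We match the auxiliary channels to the inputs. Let $N(x)$ and $N(x,y)$ count the occurrences of $x$ and $(x,y)$ in the $n$ channel uses, and let $\hat\pi(x)\triangleq N(x)/n$. Apply Theorem~\ref{thm:meta} to the channels $\tilde W_k^\pi$, where $\pi$ ranges over the at most $(n+1)^{|\mc X|}$ types, with $\gamma=(|\mc X|+1)\log(n+1)$. Bounding the minimum by its value at $\hat\pi$ gives
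\begin{equation}
1-\epsilon_n\le\Prob{\mb t_n+\mb G_n+\bm\Delta_n\ge\mb L_n}+o(1), \label{eq:step1}
\end{equation}
where $\mb L_n\to\mb L$ is deterministic and
\begin{align}
\mb t_n&\triangleq\sqrt n\,(\mb I(\hat\pi)-\mb R)\in\mc T,\\
\mb G_n&\triangleq\frac1{\sqrt n}\sum_{i=1}^n\big(\bi(X(i),Y(i))-\mb d(X(i))\big),\\
\bm\Delta_n&\triangleq\frac1{\sqrt n}\sum_{x,y}F(x,y)\big(\bi^{\hat\pi}(x,y)-\bi(x,y)\big).
\end{align}
Here $F(x,y)\triangleq N(x,y)-N(x)W(y|x)$, and the last sum runs over the pairs with $N(x)W(y|x)>0$. The summands of $\mb G_n$ are bounded martingale differences for the filtration generated by the messages and the outputs. Hence $\mathbb E\norm{\mb G_n}^2\le c$.

\textbf{Step 2:} We remove $\bm\Delta_n$. For $l\ge0$, let $F_l(x,y)$ be the sum of $1\{Y(i)=y\}-W(y|x)$ over the first $\min\{N(x),2^{l+1}\}$ times at which $X(i)=x$. This is the final value of a martingale, so $\E{F_l(x,y)^2}\le2^{l+1}$. It equals $F(x,y)$ when $2^l\le N(x)<2^{l+1}$. Consequently,
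\begin{equation}
B_n\triangleq\max_{x,y\colon N(x)\ge1}\frac{|F(x,y)|}{(nN(x))^{1/4}}\quad\text{satisfies}\quad\E{B_n^2}\le|\mc X||\mc Y|\sum_{l\colon2^l\le n}\frac{2^{l+1}}{\sqrt{n2^l}}\le c .
\end{equation}
Moreover, $\norm{\bm\Delta_n}\le|\mc X||\mc Y|\,B_n\,\varphi(\hat\pi)$, where
\begin{equation}
\varphi(\pi)\triangleq\max_{x,y\colon\pi(x)W(y|x)>0}\pi(x)^{1/4}\norm{\bi^\pi(x,y)-\bi(x,y)}.
\end{equation}
The inequalities $\pi(x)W_k(y_k|x)\le\tilde W_k^\pi(y_k|x_{\bar k})\le1$ give $|\imath_k^\pi(x,y)|\le c+\log\frac1{\pi(x)}$. Thus $\varphi$ is bounded. It also tends to zero along any sequence $\pi_j\to\pi\in\Pi$. Indeed, terms with $\pi(x)=0$ vanish by the preceding bound, and terms with $\pi(x)>0$ vanish by continuity and Lemma~\ref{lem:kkt}.

The compact sets $\Pi_n\triangleq\{\pi\colon\mb I(\pi)\ge\mb R-n^{-1/4}\mb 1\}$ decrease to $\Pi$. Therefore,
\begin{equation}
\sup_{\pi\in\Pi_n}\varphi(\pi)\to0,\qquad\delta_n\triangleq\sup_{\pi\in\Pi_n}\Big\lVert\sum_x\pi(x)\ms V_x-\ms V\Big\rVert\to0 .
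\end{equation}
Since $\mb G_n$ and $\bm\Delta_n$ have bounded second moments, the event in \eqref{eq:step1} implies $\hat\pi\in\Pi_n$, except on an event of vanishing probability. In addition, $\bm\Delta_n1\{\hat\pi\in\Pi_n\}\to0$ in probability. We conclude that, for every $\eta>0$,
\begin{equation}
1-\epsilon_n\le\Prob{\hat\pi\in\Pi_n,\ \mb L-\eta\mb 1-\mb G_n\le\mb t_n}+o(1). \label{eq:step2}
\end{equation}

\textbf{Step 3:} We treat adaptive codes. The conditional covariance accumulated by $\mb G_n$ is close to $\ms V$ on the event $\{\hat\pi\in\Pi_n\}$, but it is uncontrolled elsewhere. We therefore stop the martingale and add the missing covariance, a standard device in martingale limit theory (e.g., \cite{bolthausen}).

Let $\ms S_i\triangleq\frac1n\sum_{j\le i}\ms V_{X(j)}$ and $\chi_i\triangleq1\{\ms S_i\preceq\ms V+\delta_n\ms I\}$. The sequence $\chi_i$ is predictable and nonincreasing. Define
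\begin{equation}
\mb A_i\triangleq\frac1{\sqrt n}\sum_{j\le i}\chi_j\big(\bi(X(j),Y(j))-\mb d(X(j))\big),\qquad\ms S_i'\triangleq\frac1n\sum_{j\le i}\chi_j\ms V_{X(j)}\preceq\ms V+\delta_n\ms I,
\end{equation}
and let $\mb G_n'\triangleq\mb A_n+(\ms V+\delta_n\ms I-\ms S_n')^{1/2}\mb Z'$, where $\mb Z'\sim\mc N(\mb 0,\ms I)$ is independent of everything else.

Fix $\bm\xi\in\mathbb R^2$, and set $\psi_i\triangleq\exp\{\sqrt{-1}\,\langle\bm\xi,\mb A_i\rangle+\frac12\bm\xi^T\ms S_i'\bm\xi\}$. These variables are uniformly bounded. By Taylor expansion, the conditional mean of $\psi_i$ given the past is $\psi_{i-1}(1+O(n^{-3/2}))$, uniformly in $i$. Hence $\E{\psi_n}\to1$, and
\begin{equation}
\E{e^{\sqrt{-1}\langle\bm\xi,\mb G_n'\rangle}}=e^{-\frac12\bm\xi^T(\ms V+\delta_n\ms I)\bm\xi}\,\E{\psi_n}\to e^{-\frac12\bm\xi^T\ms V\bm\xi}.
\end{equation}
Thus $\mb G_n'\Rightarrow\mb G$. If $\hat\pi\in\Pi_n$, then every $\chi_i$ equals 1, and $\norm{\mb G_n'-\mb G_n}\le\sqrt{2\delta_n}\norm{\mb Z'}$. Since $\mb t_n\in\mc T$ and $\mc T$ is closed, \eqref{eq:step2} and the portmanteau theorem give
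\begin{equation}
\limsup_{n\to\infty}(1-\epsilon_n)\le\limsup_{n\to\infty}\Prob{\mb L-2\eta\mb 1-\mb G_n'\in\mc T}\le\Prob{\mb L-2\eta\mb 1-\mb G\in\mc T}.
\end{equation}
Letting $\eta\downarrow0$ proves the first inequality in \eqref{eq:main}.

\textbf{Step 4:} We treat nonadaptive codes. Given the messages, $\hat\pi$ and $\mb t_n$ are fixed, and the summands of $\mb G_n$ are independent. Along any sequence of message pairs with $\hat\pi\in\Pi_n$, the central limit theorem gives $\mb G_n\Rightarrow\mb G$. The limit has a continuous distribution function, so the convergence of distribution functions is uniform. By \eqref{eq:step2},
\begin{equation}
\limsup_{n\to\infty}(1-\epsilon_n)\le\sup_{\mb t\in\mc T}\Prob{\mb L-\eta\mb 1-\mb G\le\mb t}\le\sup_{\mb t\in\mc T}\Prob{\mb L-\mb G\le\mb t}+c\eta ,
\end{equation}
where the last step uses the bounded marginal densities of $\mb G$. This proves \eqref{eq:na}.

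\section{Achievability Proofs for Theorems~\ref{thm:main} and \ref{thm:na}}\label{sec:ach}
The adaptive code has three phases. A nonadaptive \emph{main block} carries slightly more information than the receivers can decode. A bounded number of \emph{probing rounds} then supply the missing information and reveal how much was missing. A \emph{final block}, whose rate pair depends on the outcome, carries the rest of the messages.

\subsection{The Main Block}
Since $\mb R\in\Rin$, there are finitely many product distributions $\pi^u=\pi_1^u\times\pi_2^u$ and positive weights $\alpha_u$ summing to 1 such that $\sum_u\alpha_u\mb I(\pi^u)\ge\mb R$. If $\mb R$ is separable, we use the distributions in Definition~\ref{def:reg}. By Lemma~\ref{lem:kkt}, $\pi^*\triangleq\sum_u\alpha_u\pi^u$ lies in $\Pi$.

Let $n_0=n-O(\sqrt n)$, and divide $[n_0]$ into segments of lengths $\alpha_un_0+O(1)$. On segment $u$, a random codeword of terminal $k$ is uniform on one type class. Its type has the same support as $\pi_k^u$ and is within $O(1/n)$ of $\pi_k^u$. All segments and codewords are independent.

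The \emph{score} of a codeword of terminal $k$ is the sum of $\imath_k$ over $[n_0]$, evaluated with that codeword, the codeword sent by terminal $\bar k$, and $\mb Y_k$. Terminal $\bar k$ can compute it. Write the scores of the two transmitted codewords as $n_0\mb R+\sqrt n\,\mb U_n$. Then $\mb U_n=\mb G_n+\mb H_n$, where now
\begin{equation}
\mb G_n\triangleq\frac1{\sqrt n}\sum_{i=1}^{n_0}\big(\bi(X(i),Y(i))-\mb d(X(i))\big),\qquad\mb H_n\triangleq\frac1{\sqrt n}\sum_{i=1}^{n_0}\big(\mb d(X(i))-\mb R\big).
\end{equation}

\begin{lemma}\label{lem:main}
The following statements hold, with $c$ depending only on $W$ and the chosen mixture.
\begin{enumerate}
\item $\mb G_n\Rightarrow\mb G$, and $\mathbb E\norm{\mb U_n}^2\le c$.
\item $\langle\bl,\mb H_n\rangle=0$ for every normal $\bl$, so $\mc T+\mb H_n=\mc T$. If $\mb R$ is separable, then $\norm{\mb H_n}\le c/\sqrt n$.
\item A codeword that was not sent has score at least $\beta$ with probability at most $cn^ce^{-\beta}$.
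\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The number of occurrences of $x$ in segment $u$ is hypergeometric, with mean $\alpha_un_0\pi^u(x)+O(1)$ and variance at most $n$. Since $\sum_x\pi^*(x)\mb d(x)=\mb R$, it follows that $\mathbb E\norm{\mb H_n}^2\le c$. It also follows that the joint type tends to $\pi^*$ in probability. Given the inputs, the summands of $\mb G_n$ are independent, centered, and bounded. The conditional covariance matrix of $\mb G_n$ tends to $\ms V$ in probability. The conditional central limit theorem proves the first claim.

All input pairs lie in $\mc S$, so Lemma~\ref{lem:kkt} gives $\langle\bl,\mb H_n\rangle=0$. In the separable case, $\sum_i\mb d(X(i))$ is determined by the marginal types of the segments and equals $n_0\mb R+O(1)$.

By the standard lower bound on the probability of a type class \cite[Ch.~2]{ck}, the law of a codeword is at most $cn^c$ times the law with independent symbols drawn from $\pi_k^u$ on segment $u$. Under the latter law, the exponential of the score has conditional mean 1, because $\tilde W_k^{\pi^u}=\tilde W_k^{\pi^\circ}$ on the relevant inputs. Markov's inequality gives the third claim.
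\end{IEEEproof}

We also need one geometric fact:
\begin{equation}
\mb t\in\intT\quad\text{implies}\quad\mb 0<\mb R+\mb t/K\in\operatorname{int}\Rin\ \text{ for all large }K. \label{eq:geom}
\end{equation}
To see this, choose $\mb t'>\mb t$ in $\intT$. A convex set and its closure have the same interior, so $\mb t'\in s(\Rout-\mb R)$ for some $s>0$. By convexity, $\mb R+\mb t'/K\in\Rout$ for $K\ge s$. By condition (b), this point lies in $\Rin$ for large $K$.

\subsection{Encoding and Decoding}
\textbf{Parameters}: Fix $\eta>0$ and $A>1$. Choose an integer $J$ with $(J-1)\eta R_k\ge2A$ for both $k$. For $\tau=(\tau_1,\tau_2)\in[J]^2$, define $\mb t(\tau)$ by
\begin{equation}
t_k(\tau)\triangleq L_k+A-(J-\tau_k)\eta R_k. \label{eq:ttau}
\end{equation}
Call $\tau$ \emph{feasible} if $\mb t(\tau)\in\intT$. Choose $K$ so large that $(K-J\eta)R_k+L_k+A>0$ for both $k$ and that the conclusion of \eqref{eq:geom} holds for $\mb t(\tau)$ for every feasible $\tau$. None of these parameters depends on $n$.

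There are $J$ probing rounds. Each has a data slot of length $\lceil\eta\sqrt n\rceil$ followed by an acknowledgment slot of length $\lceil n^{1/4}\rceil$. The final block has length $\lceil K\sqrt n\rceil$. The main block takes the remaining
\begin{equation}
n_0=n-(J\eta+K)\sqrt n+o(\sqrt n)
\end{equation}
channel uses. By (S), a data slot can simultaneously carry one \emph{packet} in each direction $k$, from a set of size $q_k$ with $\log q_k=\eta R_k\sqrt n+o(\sqrt n)$. An acknowledgment slot can carry one bit in each direction. Both codes have vanishing error probability.

The message of terminal $k$ consists of a head, $J$ \emph{covered} packets, $J$ \emph{spare} packets, and a tail. The head takes $M_k^{\mathrm h}\triangleq\lceil\exp\{n_0R_k-A\sqrt n\}\rceil$ values. The tail takes $M_k^{\mathrm t}\triangleq\lceil M_k/(M_k^{\mathrm h}q_k^{2J})\rceil$ values. There are thus at least $M_k$ messages, and \eqref{eq:sizes} gives
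\begin{equation}
\log M_k^{\mathrm t}=\sqrt n\,\big((K-J\eta)R_k+L_k+A\big)+o(\sqrt n). \label{eq:tail}
\end{equation}

\textbf{Main block}: Terminal $k$ sends the random codeword indexed by its head and its $J$ covered packets.

\textbf{Probing rounds}: In round $j$, terminal $k$ sends its $j$-th covered packet if it has not yet received a positive acknowledgment. Otherwise, it sends its next spare packet.

After receiving $j$ covered packets, terminal $\bar k$ examines the $M_k^{\mathrm h}q_k^{J-j}$ codewords whose indices agree with them. It looks for a score of at least
\begin{equation}
\beta_{k,j}\triangleq\log\big(M_k^{\mathrm h}q_k^{J-j}\big)+n^{1/4}=n_0R_k+\sqrt n\,\big((J-j)\eta R_k-A\big)+o(\sqrt n). \label{eq:thr}
\end{equation}
If it finds one, it accepts the first such index and sends a positive acknowledgment in the same round. Let $\tau_k$ be the round of acceptance, with $\tau_k=J$ if there is none. In the absence of slot errors, both terminals know $\tau$ after round $J$, and exactly $\tau_k$ spare packets of terminal $k$ remain unsent.

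\textbf{Final block}: Terminal $k$ must still deliver its tail and $\tau_k$ packets. By \eqref{eq:ttau} and \eqref{eq:tail}, their total log size is
\begin{equation}
\sqrt n\,\big(KR_k+t_k(\tau)\big)+o(\sqrt n).
\end{equation}
The required rate pair therefore tends to $\mb R+\mb t(\tau)/K$. For each feasible $\tau$, (S) and \eqref{eq:geom} provide a code for this task with vanishing error probability. Each terminal uses the code selected by its own record of $\tau$. If that record is infeasible, the terminal acts arbitrarily.

\subsection{Error Analysis}
\emph{Errors in the short codes}: The codes from (S) have small error probability for independent uniform messages. To create this situation, each terminal adds a fresh uniform variable, known to both terminals, to each short message, modulo the size of its message set. Given any past without a short-code error, the next short code then fails with its average error probability. At most $2J+1$ short codes are used, and they come from a bounded collection. The probability that one of them fails is $o(1)$.

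\emph{False acceptance}: By Lemma~\ref{lem:main} and the union bound, the probability that, for some $k$ and $j$, a wrong index agrees with the first $j$ covered packets and has score at least $\beta_{k,j}$ is at most $2Jcn^ce^{-n^{1/4}}=o(1)$.

\emph{Infeasibility}: Suppose that neither of these errors occurs and that
\begin{equation}
\norm{\mb U_n}\le A-1,\qquad\mb L-\mb U_n+2\eta\mb R\in\mc T. \label{eq:good}
\end{equation}
For large $n$, \eqref{eq:thr} and the choice of $J$ show that the transmitted codeword of terminal $k$ fails the test for $j=1$ and passes it for $j=J$. It is therefore accepted in a round $\tau_k\ge2$. Its failure in round $\tau_k-1$ means that
\begin{equation}
U_{n,k}<(J-\tau_k+1)\eta R_k-A+o(1).
\end{equation}
By \eqref{eq:ttau}, this gives $\mb t(\tau)<\mb L-\mb U_n+2\eta\mb R$ for large $n$. Hence $\tau$ is feasible, and both messages are decoded correctly.

It remains to bound the probability of \eqref{eq:good}. By Lemma~\ref{lem:main}, its second condition is equivalent to $\mb L-\mb G_n+2\eta\mb R\in\mc T$. Chebyshev's inequality and the portmanteau theorem give
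\begin{equation}
\liminf_{n\to\infty}\big(1-\epsilon^*(n,\mb M)\big)\ge\Prob{\mb L-\mb G+2\eta\mb R\in\intT}-\frac c{(A-1)^2}.
\end{equation}
The constant $c$ does not depend on $A$ or $\eta$. Letting $A\to\infty$ and $\eta\downarrow0$ completes the proof of Theorem~\ref{thm:main}.

\subsection{Completion of the Proof of Theorem~\ref{thm:na}}
Fix $\mb t\in\intT$ and $\mb t'\in\intT$ with $\mb t'>\mb t$. Choose $K$ so that \eqref{eq:geom} holds for $\mb t'$, and omit the probing rounds. The main block carries heads of log sizes $n_0\mb R+\sqrt n(\mb L-\mb t')+o(1)$, decoded with thresholds $\log M_k^{\mathrm h}+n^{1/4}$. The final block carries the tails, whose rate pair tends to $\mb R+\mb t'/K$. This code is nonadaptive, and the same bounds on short-code errors and false acceptance give
\begin{equation}
1-\ena(n,\mb M)\ge\Prob{\mb L-\mb U_n\le\mb t}-o(1). \label{eq:naach}
\end{equation}
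If $\mb R$ is separable, then $\mb U_n\Rightarrow\mb G$. By continuity, the supremum of $\Prob{\mb L-\mb G\le\mb t}$ over $\intT$ equals its supremum over $\mc T$. Thus \eqref{eq:naach} matches \eqref{eq:na}.

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:gproof}
\subsection{Supporting Lemma}
Call the inputs \emph{predictable} if $X(i)$ is a function of $Z(1),\dots,Z(i-1)$ and of variables independent of the noise. When $\norm{\mb X_k}^2=nP_k$, the log-likelihood ratio in direction $k$ with respect to i.i.d. $\mc N(0,1+P_k)$ outputs is
\begin{equation}
\Lambda_k^0=nC(P_k)+\sqrt n\,G_{n,k},\qquad G_{n,k}\triangleq\frac{P_k(n-\norm{\mb Z_k}^2)+2\langle\mb X_k,\mb Z_k\rangle}{2(1+P_k)\sqrt n}. \label{eq:Gn}
\end{equation}

\begin{lemma}\label{lem:gram}
Let the inputs be predictable.
\begin{enumerate}
\item If $\sum_{i=1}^nX(i)X(i)^T$ equals a deterministic matrix $\ms K$, then the joint law of $(\norm{\mb Z_k}^2,\langle\mb X_k,\mb Z_k\rangle)_{k=1,2}$ depends only on $n$, $\rho$, and $\ms K$. If $\rho=0$, it suffices that the diagonal be deterministic, and the law depends only on $n$ and that diagonal.
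\item Suppose that $\norm{\mb X_k}^2=nP_k$ for both $k$, and let $\mc E_n\triangleq\{|\langle\mb X_1,\mb X_2\rangle|\le n^{4/5}\}$. There are random vectors $\mb G_n'\Rightarrow\mb G$ such that $(\mb G_n-\mb G_n')1\{\mc E_n\}\to0$ in probability.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\ms\Sigma$ be the covariance matrix of $Z(i)$. Let $\ms A$ and $\ms B$ be diagonal matrices, with $\ms B$ near zero. For $x\in\mathbb R^2$, a Gaussian integral gives
\begin{equation}
\E{\exp\{x^T\ms AZ(i)-Z(i)^T\ms BZ(i)\}}=\zeta\exp\{x^T\ms Dx\},
\end{equation}
where $\zeta=\det(\ms I+2\ms\Sigma\ms B)^{-1/2}$ and $\ms D=\frac12\ms A(\ms\Sigma^{-1}+2\ms B)^{-1}\ms A$. Conditioning on the past one step at a time yields
\begin{equation}
\E{\exp\Big\{\sum_{i=1}^n\big(X(i)^T\ms AZ(i)-Z(i)^T\ms BZ(i)-X(i)^T\ms DX(i)\big)\Big\}}=\zeta^n .
\end{equation}
Since $\sum_iX(i)^T\ms DX(i)=\operatorname{tr}(\ms D\ms K)$, this determines the moment generating function of the four variables near the origin. If $\rho=0$, then $\ms D$ is diagonal. This proves the first claim.

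For the second claim, let $\ms K=\operatorname{diag}(nP_1+n^{4/5},nP_2+n^{4/5})$. For $i\le n$, set
\begin{equation}
X'(i)\triangleq X(i)\,1\Big\{\sum_{j\le i}X(j)X(j)^T\preceq\ms K\Big\}.
\end{equation}
Let $X'(n+1)$ and $X'(n+2)$ be the columns of the positive semidefinite square root of $\ms K-\sum_{i\le n}X'(i)X'(i)^T$. These $n+2$ inputs are predictable, and their outer products sum to $\ms K$. Define $\mb G_n'$ by \eqref{eq:Gn}, using the primed inputs and taking norms and inner products over all $n+2$ uses.

By the first claim, we may compute the law of $\mb G_n'$ with the deterministic inputs $(\sqrt{\ms K_{11}},0)$ at time 1, $(0,\sqrt{\ms K_{22}})$ at time 2, and zero afterward. The two inner products are then independent Gaussian variables, and they are independent of the noise after time 2. Since $\operatorname{Var}[Z_k(i)^2]=2$ and $\operatorname{Cov}[Z_1(i)^2,Z_2(i)^2]=2\rho^2$, the central limit theorem gives $\mb G_n'\Rightarrow\mb G$ with the matrix \eqref{eq:VG}.

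On $\mc E_n$, we have $\sum_{i\le n}X(i)X(i)^T\preceq\ms K$. No input is then removed, and the entries of the two added inputs are at most $n^{2/5}$ in absolute value. The added uses contribute a term to $\mb G_n'$ that tends to zero in probability.
\end{IEEEproof}

\subsection{The Second-Order Converse}
By appending one channel use that the decoders ignore, we may assume that the power constraints hold with equality. This does not affect \eqref{eq:sizes}. Apply Theorem~\ref{thm:meta} with $\gamma=\frac12\log n$ and
\begin{equation}
\tilde W_k^\theta(\cdot|x_{\bar k})=\mc N(\theta x_{\bar k},1+P_k),\qquad\theta\in\{0,\pm n^{-1/4}\}.
\end{equation}
A direct calculation gives
\begin{equation}
\Lambda_1^\theta=\Lambda_1^0-\frac{2\theta\langle\mb X_2,\mb Y_1\rangle-\theta^2nP_2}{2(1+P_1)}.
\end{equation}
For large $n$, the event in \eqref{eq:meta} therefore implies both $\mb G_n\ge\mb L-o(1)$ and
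\begin{equation}
|\langle\mb X_1,\mb X_2\rangle|\le cn^{3/4}(1+|G_{n,1}|)+|\langle\mb X_2,\mb Z_1\rangle| .
\end{equation}
Predictability gives $\E{G_{n,1}^2}\le c$ and $\E{\langle\mb X_2,\mb Z_1\rangle^2}=nP_2$. Thus the event in \eqref{eq:meta} implies $\mc E_n$, except on an event of vanishing probability. By Lemma~\ref{lem:gram}, for every $\eta>0$,
\begin{equation}
1-\epsilon_n\le\Prob{\mb G_n'\ge\mb L-\eta\mb 1}+o(1)\to\Prob{\mb G\ge\mb L-\eta\mb 1}.
\end{equation}
Letting $\eta\downarrow0$ proves the converse.

\subsection{Second-Order Achievability}
Draw the codewords of terminal $k$ independently and uniformly from the sphere of radius $\sqrt{nP_k}$. The decoder looks for a unique codeword whose log-likelihood ratio $\Lambda_k^0$ is at least $\log M_k+\log n$. By \cite[Prop.~2]{mol}, for large $n$ the density of $\mb Y_k$ is at most a constant times the $\mc N(\mb 0,(1+P_k)\ms I)$ density. Under the latter law, the likelihood ratio of an independent codeword has mean 1. By Markov's inequality, a codeword that was not sent passes the test with probability at most $c/(nM_k)$. Hence
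\begin{equation}
1-\ena(n,\mb M)\ge\Prob{\mb G_n\ge\mb L+o(1)}-c/n .
\end{equation}
Here $\E{\langle\mb X_1,\mb X_2\rangle^2}=nP_1P_2$, so $\Prob{\mc E_n}\to1$. Lemma~\ref{lem:gram} gives $\mb G_n\Rightarrow\mb G$, which completes the proof of the first part.

\subsection{Independent Noises}
Let $\rho=0$. Tan and Tomamichel \cite{tantom} show that one-way codes under the maximal-power constraint attain log size $b_k-O(1)$ with error probability at most $\epsilon_k$. Two such codes fail independently, which proves achievability.

For the converse, pad the code to $n+1$ uses with energies exactly $(n+1)P_k$, and apply Theorem~\ref{thm:meta} with $\Theta=\{0\}$ and $\gamma=\frac12\log n$. By Lemma~\ref{lem:gram}, $(\Lambda_1^0,\Lambda_2^0)$ has the same law as it does for the constant inputs $X_k(i)=\sqrt{P_k}$. Its coordinates are then independent sums of i.i.d. variables with mean $C(P_k)$ and variance $V(P_k)$. If $\log\mb M\ge\mb b+a\mb 1$, the Berry--Esseen theorem gives, for large $n$,
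\begin{equation}
1-\epsilon^*(n,\mb M)\le\prod_{k=1}^2Q\left(-Q^{-1}(\epsilon_k)+\frac{a-C(P_k)}{\sqrt{nV(P_k)}}\right)+\frac c{\sqrt n},
\end{equation}
where $c$ does not depend on $a$. By Taylor expansion, the right-hand side is less than $(1-\epsilon_1)(1-\epsilon_2)$ for a sufficiently large constant $a$ and all large $n$.

\section{Concluding Remarks}\label{sec:concl}
We have determined the optimal error probability of the discrete TWC on the $\sqrt n$ scale at regular points (Theorem~\ref{thm:main}) and identified exactly when adaptation lowers it for nonsingular dispersion (Corollary~\ref{cor:gain}). The full gain is approached with a bounded number of acknowledgments, all sent in the last $O(\sqrt n)$ channel uses. For the Gaussian TWC, nonadaptive codes are optimal to second order for every noise correlation $\rho\in(-1,1)$, and to within $O(1)$ nats for independent noises (Theorem~\ref{thm:gauss}).

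Our results do not cover points where Shannon's bounds differ. The capacity region is usually unknown there, one exception being the class solved by Hekstra and Willems \cite{hekstra}. If condition (c) fails, the terminals can choose among inputs with different variances, and \cite{wagner} suggests a non-Gaussian limit. The exact nonadaptive limit at nonseparable points and the third-order term for correlated Gaussian noises also remain open.

\appendices
\section{Proof of Corollary~\ref{cor:gain}}\label{app:cor}
Suppose that $\mc T$ is one of the three listed cones. In each constrained coordinate $k$, the $k$-th unit vector is a normal, so $H_{n,k}=0$ by Lemma~\ref{lem:main}. Apply \eqref{eq:naach} with $t_k=-\eta$ in the constrained coordinates and $t_k=1/\eta$ in the other coordinate, if there is one. By Chebyshev's inequality, the unconstrained coordinate contributes an error probability that vanishes as $\eta\downarrow0$. Hence nonadaptive codes attain the limit in Theorem~\ref{thm:main}.

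For the remaining cones, take a maximizing sequence in \eqref{eq:na} that converges to some $\bar{\mb t}\in[-\infty,\infty]^2$. The supremum equals $\Prob{\mb L-\mb G\in\mc O}$, where $\mc O\triangleq\{\mb t\in\mathbb R^2\colon\mb t\le\bar{\mb t}\}$ is a closed subset of $\mc T$. If $\mc O=\mc T$, then $\mc O$ is a cone other than $\mathbb R^2$, so it is one of the three listed cones. Thus $\mc O\neq\mc T$. Since $\mc T$ is the closure of its interior, $\mc T\setminus\mc O$ contains a nonempty open set. The density of $\mb G$ is positive, which gives the strict inequality.

\section{Verification of the Examples}\label{app:ex}
\emph{Push-to-talk channel}: Let $\mc A_k$ be the set of inputs for which terminal $k$ sends and terminal $\bar k$ listens. Comparison with a uniform output gives $I_k(\pi)\le C\pi(\mc A_k)$, with equality only if the bit sent on $\mc A_k$ is uniform. The sets $\mc A_1$ and $\mc A_2$ are disjoint, so time division attains the outer bound. The point $(C/2,C/2)$ has a unique optimal input. That input mixes two product distributions, and $\mb d$ is constant on the support of each. The point is therefore regular and separable, with $\ms V=\frac V2\ms I$ and $\mc T=\{t_1+t_2\le0\}$. This gives \eqref{eq:ptt1}. By log-concavity of $Q$, the supremum in \eqref{eq:na} equals $Q\big((L_1+L_2)/\sqrt{2V}\big)^2$, which gives \eqref{eq:ptt2}.

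\emph{Self-interference channel}: Let $h$ be the binary entropy function, and let $s=\pi(X_2=1)$. Then
\begin{equation}
I_1(\pi)\le\log2-(1-s)h(p_0)-sh(p_1),\qquad I_2(\pi)\le h\big(s(1-p)+(1-s)p\big)-h(p).
\end{equation}
Both bounds are attained when $X_1$ is uniform and independent of $X_2$, and the first is attained only then. Thus $\Rin=\Rout$. The first bound decreases linearly in $s$, and the second is strictly increasing and strictly concave on $[0,\frac12]$. Each $s\in(0,\frac12)$ therefore gives a Pareto-optimal point with a unique optimal input and a normal $\bl>\mb 0$. At that input, $\mb d$ depends only on $x_2$, and $\ms V$ is diagonal with positive entries.

\emph{Modulo-additive channel}: If the group has order $q$, then $I_k(\pi)\le\log q-H(Z_k)$. Equality holds if and only if $\tilde W_k^\pi$ is uniform on the inputs that occur. Independent uniform inputs attain both bounds. For every optimal input, $\imath_k^\pi=\log q+\log P_{Z_k}(Z_k)$, whose joint law does not depend on $x$. Condition (c) follows.

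\end{document}
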